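\documentclass[pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\aver}[1]{\left\langle #1 \right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bh}{\mathbf h}
\newcommand{\bg}{\mathbf g}
\newcommand{\bs}{\mathbf s}
\newcommand{\bv}{\mathbf v}

\begin{document}

\title{Exact crossing and avoided crossing statistics of resonances in open chaotic billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the exact two-level distribution of avoided crossings in an open chaotic system, for any number of channels and any coupling strength, with and without time reversal symmetry (TRS). It differs from the formula of Poli \textit{et al.} [Phys. Rev. E \textbf{80}, 035204 (2009)] even for infinitely many channels. We then prove that its small-gap form also governs the full $N$-level model as $N\to\infty$, whenever the gaps and the fluctuations of the widths are small compared with the mean level spacing. This limit is uniform in the number of channels and allows any mean width. It gives the rate of true crossings without fit parameters. The rate is linear in the coupling when TRS holds and quadratic when it is broken.
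\end{abstract}

\maketitle

Random matrix theory accounts for the spectral fluctuations of wave systems with chaotic classical dynamics. The Gaussian Orthogonal Ensemble (GOE) applies in the presence of TRS and the Gaussian Unitary Ensemble (GUE) in its absence \cite{Boh84,Meh04}. The theory also describes how levels move when a parameter is varied \cite{Sim93}. For closed systems, the density of narrow avoided crossings was found by Wilkinson \cite{Wil89}, and the two-level distribution of the gaps by Zakrzewski and Ku\'s \cite{Zak91}.

Measured spectra, however, belong to open systems. Dietz \textit{et al.} \cite{Die06} followed the resonances of a superconducting billiard of variable shape and traced an anomaly at small gaps to the antennas. Poli \textit{et al.} \cite{Pol09} gave an analytic description based on three approximations. They kept two levels, placed the minimum of the spacing at the same parameter value as in the closed system, and replaced the random coupling terms by their means. The last step was argued for many channels; for few channels the coupling had to be fitted. Later work treated spacings at a fixed parameter value, exactly for two levels and one channel \cite{Pol12}, parametric shifts of the widths \cite{Sav13}, and parametric correlations of complex spectra \cite{Fyo26a} (see \cite{Fyo26b} for a review). To our knowledge, Ref.~\cite{Pol09} is still the only analytic prediction for the avoided crossing distribution of open chaotic systems. Here we first solve the two-level model without the last two approximations. We then remove the first one for small gaps and small width fluctuations.

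Resonances are the eigenvalues of the effective Hamiltonian \cite{Sok89}
\begin{equation}\label{heff}
H_{\rm eff}(\mu)=H(\mu)-\frac i2\Gamma ,\qquad \Gamma=VV^\dagger ,
\end{equation}
where $H(\mu)$ belongs to the GOE ($\beta=1$) or the GUE ($\beta=2$). The amplitudes $V_n^m$, $m=1,\dots,M$, are independent centered Gaussian variables, real for $\beta=1$ and complex for $\beta=2$, with $\aver{|V_n^m|^2}=\sigma_m^2$. They are independent of $H$ and $\mu$. The channels may be unequal, so that antennas and absorption can be treated together. For equal channels we write $\sigma^2=2\lambda\Delta$, with $\Delta$ the mean level spacing.

For two levels we take the linear family $H=H_1+\mu H_2$, with independent Gaussian matrices $H_1,H_2$. In terms of the Pauli matrices $\boldsymbol\tau$, the traceless parts of $H$ and $\Gamma$ are $\frac12\bh\cdot\boldsymbol\tau$ and $\bg\cdot\boldsymbol\tau$. Here $\bh=\bh_0+\mu\bv$ and $\bg$ are real vectors with $\beta+1$ components. The eigenvalues differ by $\sqrt D$, and their real parts by $d$, where
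\begin{equation}\label{dD}
D=h^2-g^2-2i\,\bh\cdot\bg ,\qquad d=|\Re\sqrt D| .
\end{equation}
Since $2d^2=|D|+\Re D$, the inequality $d\le x$ is equivalent, for $x>0$, to $(\Im D)^2\le4x^2(x^2-\Re D)$, that is, to
\begin{equation}\label{ell}
h^2+\frac{(\bh\cdot\bg)^2}{x^2}\le x^2+g^2 ,
\end{equation}
with equality for $d=x$. The level sets of $d$ are thus confocal ellipses or oblate spheroids. As $x\to0$ they collapse onto the focal set $\{\bh\perp\bg,\ h\le g\}$. Inside this set the energies cross while the widths differ, and its boundary consists of exceptional points. The focal set is well known \cite{Mon93,Kec03}, as is the spheroidal geometry of a complex distance \cite{Kai00}. We use them to minimize $d$ exactly.

Along a generic line, the sets (\ref{ell}) are intervals and each value of $d$ is taken at most twice. Hence $d$ decreases strictly to a unique minimum $c$ and then increases strictly. Let $h_\parallel,g_\parallel$ be the components of $\bh,\bg$ along $\bv$, and $\bs,\bg_\perp$ their transverse parts. Then $s=|\bs|$ is the gap of the closed system. With
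\begin{equation}\label{ab}
a^2=x^2+g_\parallel^2 ,\qquad b^2=x^2+g^2 ,
\end{equation}
the left side of (\ref{ell}) is smallest at $h_\parallel=-g_\parallel\,\bs\cdot\bg_\perp/a^2$, and we obtain
\begin{equation}\label{shadow}
c\le x\quad\Longleftrightarrow\quad s^2+\frac{(\bs\cdot\bg_\perp)^2}{a^2}\le b^2 .
\end{equation}
By continuity this includes $x=0$. We call this set of vectors $\bs$ the shadow of (\ref{ell}). It is an interval of length $2a$ for $\beta=1$ and an ellipse with semiaxes $a$ and $b$ for $\beta=2$. Note that the minimum is in general displaced from its closed position $h_\parallel=0$.

The $\beta$ components of $\bs$ are independent Gaussians, whose variance we call $\alpha^2$ \cite{Zak91}. The vector $\bg$ is isotropic, so its law is fixed by that of one component, $\Re\Gamma_{12}$. Given the first row of $V$, this component is Gaussian. Therefore $\bg$ is a Gaussian vector whose components have the common random variance
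\begin{equation}\label{w}
w^2=\beta^{-2}\sum_m\sigma_m^4\,\chi^2_{\beta,m} ,
\end{equation}
where the $\chi^2_{\beta,m}$ are independent $\chi^2$ variables with $\beta$ degrees of freedom. For equal channels, $w=\sigma^2\chi_{\beta M}/\beta$.

For systems with TRS, Eq.~(\ref{shadow}) reduces to
\begin{equation}\label{cGOE}
c^2=\max(s^2-g_\parallel^2,\,0) .
\end{equation}
For diagonal $H_2$ and $\Gamma$ this contains the familiar criterion for crossing or anticrossing \cite{Bre99}. Equation~(\ref{cGOE}) holds for every $\Gamma$, and $g_\parallel=\pm\Gamma_{12}$ in the eigenbasis at the closed minimum. True crossings occur when $s<|g_\parallel|$. For $c>0$ we insert $s=(c^2+g_\parallel^2)^{1/2}$ in the density of $s$ and integrate over $g_\parallel=c\sinh\varphi$. This gives
\begin{multline}\label{pGOE}
p(c)=\frac2\pi\aver{\arctan\frac w\alpha}\delta(c)\\
+\aver{\frac{c\,e^{c^2(w^{-2}-\alpha^{-2})/4}}{\pi\alpha w}\,
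K_0\!\Big(\frac{c^2}{4w^2}+\frac{c^2}{4\alpha^2}\Big)} ,
\end{multline}
where $K_\nu$ is a modified Bessel function and the average is over $w$.

The result of Ref.~\cite{Pol09} follows from (\ref{cGOE}) if $g_\parallel^2$ is replaced by its mean $M\sigma^4$. But $g_\parallel^2$ does not self-average: its relative variance is $2+6/M$. For $M\to\infty$ at fixed $M\sigma^4$, it is $w$ that becomes sharp, and the limit is (\ref{pGOE}) with $w=\sqrt M\sigma^2$. The replacement gives crossings the weight $\operatorname{erf}(\sqrt M\sigma^2/\sqrt2\alpha)$ (printed in \cite{Pol09} with $\sqrt\pi$ in place of $\sqrt2$). At weak coupling this is too large by a factor $\sqrt{\pi/2}$ for $M\to\infty$, and by $\pi/2$ for $M=1$. Nor is the dip linear. From $K_0(\xi)\simeq-\ln\xi$ we find $p(c)\simeq(2/\pi\alpha)\aver{w^{-1}}c\ln(1/c)$ for $M\ge2$. For $M=1$ the density of $w$ is nonzero at the origin, and $p(c)\propto c\ln^2c$.

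For broken TRS, let $g_1$ and $g_2$ be the components of $\bg_\perp$ along and across $\bs$. Condition (\ref{shadow}) becomes $s^2\le a^2[1+g_2^2/(a^2+g_1^2)]$, and $s^2$ is exponentially distributed. Thus
\begin{equation}\label{QGUE0}
\Pr(c>x)=\aver{\exp\Big[-\frac{a^2}{2\alpha^2}\Big(1+\frac{g_2^2}{a^2+g_1^2}\Big)\Big]} .
\end{equation}
We integrate over $g_2$, substitute $g_1=ay$ and $g_\parallel=x\sinh\varphi$, and integrate over $\varphi$. With $\kappa=w/\alpha$ and $\xi=x^2(1+y^2+\kappa^2)/4w^2$,
\begin{multline}\label{QGUE}
\Pr(c>x)=\Big\langle\frac{x^2e^{x^2/2w^2}}{2\pi w^2}\int_0^\infty\!dy\,
\sqrt{\frac{1+y^2}{1+y^2+\kappa^2}}\\
\times e^{-\xi}\,[K_0(\xi)+K_1(\xi)]\Big\rangle .
\end{multline}
Letting $x\to0$ and setting $y=\tan\phi$, we get
\begin{equation}\label{P0GUE}
\Pr(c=0)=1-\frac2\pi\aver{\frac{\mathsf E\big(\kappa/\sqrt{1+\kappa^2}\big)}{\sqrt{1+\kappa^2}}} ,
\end{equation}
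where $\mathsf E$ is the complete elliptic integral of the second kind as a function of the modulus.

In Ref.~\cite{Pol09} the nonzero GUE gaps were found to be distributed as in the closed system, with a linear onset. This too results from the approximations. At fixed $g$, the density $p(x)$ lies between two positive multiples of the directional average of $\partial_x(ab)=x(a/b+b/a)$ as $x\to0$. Since $g_\parallel/g$ is uniform on $[-1,1]$, the average of $b/a$ is $(b/g)\operatorname{arsinh}(g/x)$. Hence $p(c)$ is of order $c\ln(1/c)$ for every $M$. This argument and Eq.~(\ref{QGUE0}) use only the isotropy of $\bh_0$ and $\bv$, so they also cover the real amplitudes used in \cite{Pol09}.

We now turn to the $N$-level model, which Refs.~\cite{Die06,Pol09} studied numerically. Its closed part is
\begin{equation}\label{hmu}
H(\mu)=H_1\cos\mu+H_2\sin\mu .
\end{equation}
We choose the energy unit so that the off-diagonal elements have variance $N$. The level density is then $\rho(E)=1/\Delta=(4-E^2/N^2)^{1/2}/2\pi$, and the rms level velocity is $u=(2N/\beta)^{1/2}$. Let $\mathcal E_1\le\dots\le\mathcal E_N$ be the real parts of all resonances, and $d_n=\mathcal E_{n+1}-\mathcal E_n$. Let $\eps$ be any energy with
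\begin{equation}\label{small}
x^2+\sum_m\sigma_m^4\le\eps^2 ,
\end{equation}
and put $t=\sqrt N\mu/\eps$. A level moves by an amount of order $\eps$ per unit of $t$.

As in an experiment, minima are located with a finite resolution. Fix any $\theta>0$, however small. We record a minimum of $d_n$ at $t$ if $d_n(t)<d_n(t')$ for $t-\theta\le t'<t$ and $d_n(t)\le d_n(t')$ for $t<t'\le t+\theta$. Let $\mathcal N(x)$ count the recorded minima in $0\le\mu<2\pi$ with $d_n\le x$ and $\mathcal E_n\in I=NI_0$, where $I_0\subset(-2,2)$ is a fixed closed interval. We shall prove that, as $N\to\infty$ and $\eps\to0$ in any manner,
\begin{equation}\label{main}
\frac{\aver{\mathcal N(x)}}{2\pi u}=\frac{\beta\pi^{3/2}}6\big[F_\beta(x)+o(\eps^\beta)\big]\int_I\rho^{\beta+2}\,dE ,
\end{equation}
uniformly in $x\ge0$, $M$ and the $\sigma_m$ subject to (\ref{small}). The functions $F_1=\aver a$ and $F_2=\aver{ab}$ are given by
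\begin{align}
F_1(x)&=\aver{\frac{x^2e^{\xi}[K_0(\xi)+K_1(\xi)]}{2\sqrt{2\pi}\,w}} ,\quad \xi=\frac{x^2}{4w^2},\label{F1}\\
F_2(x)&=\frac12\aver{b^2+\frac{x^2b}{g}\operatorname{arsinh}\frac gx} ,\label{F2}
\end{align}
after integration over $g_\parallel$ and over the direction of $\bg$, respectively. They are the small-gap, weak-coupling forms of the two-level cumulative distributions, which tend to $\sqrt{2/\pi}\,F_1/\alpha$ and $F_2/2\alpha^2$. As $\aver{g_\parallel^4}\le9\aver{g_\parallel^2}^2$, $F_\beta$ is of order $\eps^\beta$ when (\ref{small}) is an equality. The leading term does not depend on $\theta$. The mean width $\bar\Gamma=\sum_m\sigma_m^2$ is unrestricted, so the resonances may overlap.

The proof uses three known results. We write $\|X\|_p=\aver{|X|^p}^{1/p}$. Constants $C,C_p$ may depend on $I_0$ and $\theta$, but not on $N$, $M$, $\sigma_m$ or $\eps$.

(a) For ordered arguments at bounded distances in a compact part of the bulk, the correlation functions $R_2,R_3$ of the closed levels $E_k$ and their derivatives converge uniformly to Dyson's limits. This follows from their expressions in Hermite functions \cite{Meh04} (see also \cite{Fen24}). They contain the factor $\prod|E_j-E_k|^\beta$, so Taylor's formula gives
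\begin{equation}\label{R2}
R_2(E,E+h)=\big[\beta\pi^2\rho^{\beta+2}/6+o(1)\big]h^\beta
\end{equation}
for $N\to\infty$, $h\to0$. Likewise $R_3\le CL^{3\beta}$ for three levels within a distance $L\le1$.

(b) Let $T(z)=\sum_k(z-E_k)^{-1}$, and let $T_{\rm sc}$ be its semicircle approximation, with $|T_{\rm sc}|\le1$. There is $\eta_0>0$ such that $\|T-T_{\rm sc}\|_p\le C_p/\Im z$ for $|\Re z|\le2N$ and $0<\Im z\le\eta_0N$ (Theorem 1.1 and Remark 1.3 of \cite{Bou22}).

(c) A polynomial $X$ of degree $k$ in Gaussian variables satisfies $\|X\|_p\le C_p^k\|X\|_2$ \cite{Jan97}.

Since (\ref{hmu}) is stationary, it suffices to count the minima with $0\le t<\theta$, up to an error $o(N\eps^{\beta+1})$ in the mean. Each index $n$ contributes at most one. In the eigenbasis of $H_1$ we have $H_{\rm eff}=(H_1+W)\cos\mu-i\bar\Gamma/2$, with
\begin{equation}\label{W}
W=\zeta_1\,\eps H_2/\sqrt N+\zeta_2\,(\Gamma-\bar\Gamma) .
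\end{equation}
By invariance, $H_2$ and $V$ keep their laws in this basis and are independent of the $E_k$. For $-\theta\le t\le2\theta$ we have $(\zeta_1,\zeta_2)=(t,-i/2)+O(\eps^2)$, and the factor $\cos\mu$ shifts energies in $I$ by $O(\eps^2)$. We let $\zeta$ range over the complex polydisc $|\zeta_{1,2}|\le2\theta+1$. The moment bounds below also hold on the doubled polydisc.

Our first step is to bound the terms of the expansion in principal minors,
\begin{equation}\label{minors}
\det(z-H_1-W)=\sum_S(-1)^{|S|}\det W_S\prod_{k\notin S}(z-E_k) .
\end{equation}
Taking absolute values would lose powers of $\ln N$, so we must keep the cancellations between levels above and below $z$. Fix a set $S_0$ of $j\le2$ indices and complex numbers $f_k$ that vanish on $S_0$. For $q\ge1$ put
\begin{equation*}
e_q=\sum_{|S|=q}\det W_{S\cup S_0}\prod_{k\in S}f_k .
\end{equation*}
Let $B^2=\sum|f_k|^2$ and $A=|\sum f_k|+B$. We claim that, on averaging over $W$,
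\begin{align}
\|e_q\|_p&\le(C_p\eps)^{q+j}A^q ,\label{e1}\\
\|e_q-\aver{e_q}\|_p&\le(C_p\eps)^qA^{q-1}B\qquad(j=0).\label{e2}
\end{align}
By (c) it is enough to treat $p=2$.

Consider one minor of size $q$. The inequality of arithmetic and geometric means gives $|\det W_S|^2\le(\|W_S\|_F^2/q)^q$, with $\|\cdot\|_F$ the Frobenius norm. Recall that $\|\chi_k^2\|_q\le k+2q$. The squared Frobenius norm of the $H_2$ term in $W_S$ therefore has $q$-norm at most $C\eps^2q^2$. For the other term we use Gaussian decoupling. By Jensen's inequality we may replace $\bar\Gamma$ by an independent copy $V'V'^\dagger$. Moreover,
\begin{equation*}
VV^\dagger-V'V'^\dagger=UU'^\dagger+U'U^\dagger ,
\end{equation*}
where $U,U'=(V\pm V')/\sqrt2$ are independent copies of $V$. Given $U$, the $q$ columns of $(UU'^\dagger)_S$ are independent Gaussian vectors with the same covariance. Their total squared norm is thus a weighted sum of variables $\chi^2_{\beta q}/\beta$. The weights add up to the trace of that covariance, $\sum_m\sigma_m^4\chi^2_{\beta q,m}/\beta$. Two applications of Minkowski's inequality bound the $q$-norm by $(3q)^2\eps^2$. Hence
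\begin{equation}\label{onem}
\aver{|\det W_S|^2}\le(C\eps^2q)^q .
\end{equation}

The law of $W$ is invariant under permutations of the indices. The correlation of $\det W_{S\cup S_0}$ and $\det W_{S'\cup S_0}$ is therefore a number $\phi_l$ that depends only on $l=|S\cap S'|$. By (\ref{onem}), $|\phi_l|\le(C\eps^2)^{q+j}q^q$. It follows that $\aver{|e_q|^2}=\sum_{l=0}^q\phi_lG_l$, where $G_l$ is the coefficient of $(y_1y_2)^{q-l}y_3^l$ in
\begin{equation}\label{gen}
\prod_k\big(1+y_1f_k+y_2\bar f_k+y_3|f_k|^2\big) .
\end{equation}
Write a factor as $1+\omega_1+\omega_2=(1+\gamma_+)(1+\gamma_-)$, with $\gamma_++\gamma_-=\omega_1=y_1f_k+y_2\bar f_k$ and $\gamma_+\gamma_-=\omega_2=y_3|f_k|^2$. We have $|\gamma_+|^2+|\gamma_-|^2\le|\omega_1|^2+2|\omega_2|$ and $|1+\gamma|\le e^{\Re\gamma+|\gamma|^2/2}$. The factor is thus at most $\exp(\Re\omega_1+|\omega_1|^2/2+|\omega_2|)$ in modulus. On the circles $|y_1|=|y_2|=\sqrt q/A$, $|y_3|=q/B^2$, the product (\ref{gen}) is then at most $e^{5q}$. Cauchy's estimate gives
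\begin{equation*}
|G_l|\le e^{5q}q^{-q}A^{2q-2l}B^{2l} ,
\end{equation*}
which proves (\ref{e1}). For $j=0$, minors on disjoint sets are independent. The term $l=0$ is then absent from the variance, which proves (\ref{e2}).

The second step is to localize the resonances. We repeatedly use that the maximum of a holomorphic function on a disc or polydisc is at most a constant times its mean modulus on the doubled one. Pointwise bounds on $\|\cdot\|_p$ thus extend to maxima.

Cover $I$, enlarged by $3$ at both ends, by $O(N)$ unit intervals $J$ with centers $E_J$. For each $J$, let $Y$ be one plus the supremum of $|T|$ on the cone $\Im z\ge\frac12$, $|\Re z-E_J|\le10\Im z$. All moments of $Y$ are bounded. Indeed, up to a small multiple of $N$, the part of the cone at height about $2^k$ is covered by boundedly many discs. On these, (b) gives the summable error $C_p2^{-k}$. Higher up, $|T|\le N/\Im z\le C$.

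With $z_J=E_J+i$ we have $\sum_k|z_J-E_k|^{-2}\le Y$, so at most $CY$ levels lie within $4$ of $E_J$. Now take $f_k=(z-E_k)^{-1}$, possibly omitting two levels. Suppose that $|z-E_J|\le5$ and that the retained levels are at distance at least $\varrho\le1$ from $z$. Then $|f_k|\le C/(\varrho|z_J-E_k|)$, and comparison of $\sum f_k$ with $T(z_J)$ gives
\begin{equation}\label{A}
A\le CY/\varrho .
\end{equation}
If $z$ or $\bar z$ lies in the cone and no level is omitted, then $A\le CY$ and $B^2=|\Im T/\Im z|\le Y/|\Im z|$.

Set $r=\eps^{19/20}$ and $L=\eps^{1/2}$. Call $\Pi=\{n,n+1\}$ an isolated pair if $E_{n+1}-E_n\le4r$ and no other level lies within $L$ of $E_n$. Call $J$ regular if $Y\le\eps^{-1/40}$ and the following hold for all $\zeta$ in the polydisc.

(i) Every eigenvalue $z$ of $H_1+W$ with $|\Re z-E_J|\le2$ lies at distance less than $r$ from some $E_k$.

(ii) For every isolated pair with $E_n\in J$, we have $\|W_\Pi\|_F\le r$, and for $|z-E_n|\le10r$
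\begin{equation}\label{block}
\left|\frac{\det(z-H_1-W)}{\prod_{k\notin\Pi}(z-E_k)}-\det(z-H_1-W)_\Pi\right|\le\eps^{9/4} .
\end{equation}

We show that $J$ fails to be regular with probability $O(\eps^p)$ for every $p$. For the condition on $Y$ this is Markov's inequality. Now condition on levels with $Y\le\eps^{-1/40}$. By (\ref{minors}), the ratio $\det(z-H_1-W)/\det(z-H_1)$ equals $1+\sum_q(-1)^qe_q$, with $S_0$ empty. For (i) it suffices that this sum be smaller than one in modulus at all $z$ in the strip at distance at least $r$ from the levels. The part $|\Im z|\le2$ of that region is covered by $O(r^{-2})$ discs of radius $r/4$. On each, (\ref{e1}) and (\ref{A}) bound the $p$-norm of the maximum by $C_p\eps Y/r\le C_p\eps^{1/40}$. For $|\Im z|\ge2$, the mean of the sum is $O(\eps Y)$ by (\ref{e1}). By (\ref{e2}), its fluctuation at height about $2^k$ has $p$-norm at most $C_p\eps Y^{1/2}2^{-k/2}$, which is summable over $k$. Markov's inequality with large $p$ settles (i).

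For (ii), sort the terms of (\ref{minors}) by $S_0=S\cap\Pi$. Those with $S\subset\Pi$ give the $2\times2$ determinant. By (\ref{e1}) and (\ref{A}), the others have $p$-norm at most $C_pr^2\eps Y/L\le C_p\eps^{19/8}$ for $|z-E_n|\le20r$. Also, $\|W_\Pi\|_F$ has $p$-norm at most $C_p\eps$. There are at most $CY$ pairs, so Markov's inequality settles (ii) as well.

The third step is to identify the indices that contribute. For regular $J$, consider a vertical line within $2$ of $E_J$ and at distance at least $r$ from all levels. By (i), no eigenvalue meets it as $\zeta$ is scaled up from zero. It therefore has as many resonances as levels on its left. Every regular $J$ contains such a line, because $CYr<1$ for small $\eps$. If the two outermost intervals are regular, indices with $E_n$ outside all $J$ thus do not contribute. Otherwise at most $N$ of them do, so their mean contribution is $O(N\eps^p)$. The mean number of levels in irregular intervals is also $O(N\eps^p)$, by the Cauchy--Schwarz inequality. By (a), the mean number of pairs with $E_{n+1}-E_n\le4r$ that are not isolated is $O(NL^{3\beta+2})=o(N\eps^{\beta+1})$. All these indices may be discarded.

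Let $E_n$ lie in a regular interval. If $E_{n+1}-E_n>4r$, the lines at $E_n+r$ and $E_n+3r$ separate resonances $n$ and $n+1$, and $d_n>\eps\ge x$. Only isolated pairs remain. For these, the lines at $E_n-r$ and $E_{n+1}+r$ enclose exactly resonances $n$ and $n+1$. Both lie within $5r$ of $E_n$, as do the eigenvalues of the block. Replacing $\zeta$ by $(t,-i/2)$ in the block changes its determinant by only $O(\eps^2r^2)$. Now apply Rouch\'e's theorem to (\ref{block}) on the union of two discs of radius $2\eps^{9/8}$ around the block eigenvalues. It shows that the two resonances differ by
\begin{equation}\label{close}
\pm\sqrt D+O(\eps^{9/8}) ,
\end{equation}
uniformly for $-\theta\le t\le2\theta$. Here $D$ is given by (\ref{dD}) with $\bh=\bh_0+\mu\bv$, and $\bh_0,\bv,\bg$ are the Pauli vectors of the blocks of $H_1,H_2,\Gamma$.

The last step is the count. The vectors $\bv$ and $\bg$ are isotropic and independent of the levels, so we may give $\bh_0$ a random direction. By (\ref{R2}), the pairs then have density
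\begin{equation}\label{dens}
\big[\pi/12+o(1)\big]\rho^{\beta+2}\,dE\,d^{\beta+1}h_0
\end{equation}
for both values of $\beta$. By (\ref{ell}) and (\ref{close}), a pair can contribute only if $h_0\le\eps\theta v/\sqrt N+g+2\eps$. In the scaled variables $\bh_0/\eps$, $\bv/\sqrt N$, $\bg/\eps$, this region has bounded measure and uniformly small tails, since the last two have bounded moments. In particular, pairs within a bounded distance of the ends of $I$ contribute only $O(\eps^{\beta+1})$, and we may impose $E_n\in I$. To prove (\ref{main}) uniformly, it suffices to treat sequences along which $x/\eps$ and the law of $\bg/\eps$ converge.

In the scaled variables the error in (\ref{close}) tends to zero. The limiting function $d$ is strictly monotonic on either side of its minimum $t_*$. Any recorded minimum of $d_n$ in $[0,\theta)$ must therefore approach $t_*$. Conversely, if $0<t_*<\theta$, the leftmost global minimum of $d_n$ on $[-\theta,2\theta]$ is recorded, and its scaled value tends to that of $c$. Apart from a null set, $t_*\ne0,\theta$, and one of two cases occurs in the limit. Either $0<c\ne x$, and the condition $d_n\le x$ is eventually equivalent to $c\le x$. Or the line crosses the interior of the focal set transversally. In that case the two widths stay apart near $t_*$ and label the resonances continuously. The difference of the real parts changes sign, so $d_n$ has an exact zero. This covers $x=0$.

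By dominated convergence we may thus count the pairs with $0\le t_*<\theta$ and $c\le x$. Their vectors $\bh_0$ fill a sheared cylinder of length $v\eps\theta/\sqrt N$ whose cross section is the shadow (\ref{shadow}). The mean cross section is $2F_1$ or $\pi F_2$. Each component of $\bv$ has variance $2u^2$, so that $\aver v=\sqrt\pi\,u$ for $\beta=1$ and $4u/\sqrt\pi$ for $\beta=2$. Multiplying by (\ref{dens}) and dividing by the parameter length $\eps\theta/\sqrt N$ gives (\ref{main}). This completes the proof.

For comparison with experiments it is convenient to use the unfolded parameter $X=\mu u/\Delta$ \cite{Sim93}. By (\ref{main}), the number of minima with gap at most $x$, per level and per unit of $X$, is to leading order
\begin{equation}\label{nu}
\nu(x)=\frac{\beta\pi^{3/2}}6\,\frac{F_\beta(x)}{\Delta^\beta} .
\end{equation}
Without coupling, $F_\beta=x^\beta$, and we recover the closed-system law \cite{Wil89}. At $x=0$ we have $F_1=\sqrt{2/\pi}\aver w$ and $F_2=\frac32\aver{w^2}$. For equal channels the rate of true crossings is therefore
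\begin{equation}\label{nu0}
\nu(0)=\begin{cases}
\frac{\sqrt2\,\pi}{3}\aver{\chi_M}\lambda & \text{(GOE)},\\[3pt]
\pi^{3/2}M\lambda^2 & \text{(GUE)},
\end{cases}
\end{equation}
where $\aver{\chi_M}$ is the mean of a $\chi$ variable with $M$ degrees of freedom. For the three antennas of Ref.~\cite{Die06}, this gives $\nu(0)=4\sqrt\pi\lambda/3$. At their estimate $\lambda\simeq0.02$, the small parameter is $\sqrt M\sigma^2/\Delta\simeq0.07$. The fit in Ref.~\cite{Pol09} gave $\lambda=0.058$ for the same data. Since the fitted formula is not the distribution of the model, that value need not be the physical coupling. We have not reanalyzed the data. Equations (\ref{nu}) and (\ref{nu0}) would allow a test with $\lambda$ fixed by the measured widths.

To summarize, Eqs.~(\ref{pGOE}), (\ref{QGUE}) and (\ref{P0GUE}) give the exact two-level statistics of crossings and avoided crossings for arbitrary channels and couplings. They replace the many-channel approximation and show that opening the system changes the distribution of nonzero gaps in both symmetry classes. Equation~(\ref{main}) establishes the corresponding small-gap law for the $N$-level model, uniformly in the number of channels and at any fixed scaled resolution.

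We close with the limits of the $N$-level result. It is asymptotic, and we have not estimated the speed of convergence. When the gaps or the width fluctuations are comparable to $\Delta$, the two-level formulas have only the status of a surmise for large matrices. They are not expected to apply at very strong coupling, where resonance trapping restores the statistics of a closed system \cite{Sto98}.

\begin{thebibliography}{99}

\bibitem{Boh84} O. Bohigas, M.-J. Giannoni, and C. Schmit, Phys. Rev. Lett. \textbf{52}, 1 (1984).

\bibitem{Meh04} M. L. Mehta, \textit{Random Matrices}, 3rd ed. (Elsevier, Amsterdam, 2004).

\bibitem{Sim93} B. D. Simons and B. L. Altshuler, Phys. Rev. Lett. \textbf{70}, 4063 (1993).

\bibitem{Wil89} M. Wilkinson, J. Phys. A \textbf{22}, 2795 (1989).

\bibitem{Zak91} J. Zakrzewski and M. Ku\'s, Phys. Rev. Lett. \textbf{67}, 2749 (1991).

\bibitem{Die06} B. Dietz, A. Heine, A. Richter, O. Bohigas, and P. Leboeuf, Phys. Rev. E \textbf{73}, 035201(R) (2006).

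\bibitem{Pol09} C. Poli, B. Dietz, O. Legrand, F. Mortessagne, and A. Richter, Phys. Rev. E \textbf{80}, 035204(R) (2009); arXiv:0906.0753.

\bibitem{Pol12} C. Poli, G. A. Luna-Acosta, and H.-J. St\"ockmann, Phys. Rev. Lett. \textbf{108}, 174101 (2012).

\bibitem{Sav13} D. V. Savin and J.-B. De Vaulx, arXiv:1310.6671.

\bibitem{Fyo26a} Y. V. Fyodorov and B. Lacroix-A-Chez-Toine, arXiv:2606.20824.

\bibitem{Fyo26b} Y. V. Fyodorov and D. V. Savin, arXiv:2606.10957.

\bibitem{Sok89} V. V. Sokolov and V. G. Zelevinsky, Nucl. Phys. A \textbf{504}, 562 (1989).

\bibitem{Mon93} A. Mondrag\'on and E. Hern\'andez, J. Phys. A \textbf{26}, 5595 (1993).

\bibitem{Kec03} F. Keck, H. J. Korsch, and S. Mossmann, J. Phys. A \textbf{36}, 2125 (2003).

\bibitem{Kai00} G. Kaiser, ``Complex-distance potential theory and hyperbolic equations,'' in \textit{Clifford Algebras and their Applications in Mathematical Physics}, Vol.~2 (Birkh\"auser, Boston, 2000).

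\bibitem{Bre99} P. von Brentano and M. Philipp, Phys. Lett. B \textbf{454}, 171 (1999).

\bibitem{Fen24} R. Feng, J. Li, and D. Yao, arXiv:2409.03324, Sec.~7.

\bibitem{Bou22} P. Bourgade, K. Mody, and M. Pain, Commun. Math. Phys. \textbf{390}, 1017 (2022); arXiv:2103.06841.

\bibitem{Jan97} S. Janson, \textit{Gaussian Hilbert Spaces} (Cambridge University Press, Cambridge, 1997), Chap.~5.

\bibitem{Sto98} H.-J. St\"ockmann and P. \v{S}eba, J. Phys. A \textbf{31}, 3439 (1998).

\end{thebibliography}

\end{document}
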